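\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Loewy lengths of blocks with arbitrary defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if $p>7$, then every $p$-block $B$ of a finite group satisfies $d<\LL(B)$, where $d$ is the defect and $\LL(B)$ is the Loewy length. For these primes this settles a problem of Koshitani, K\"ulshammer and Sambale, with no hypothesis on the group or on the defect groups. We also prove that there is an absolute constant $c$ such that $d\leq c\LL(B)$ for all blocks at all primes. Both results use the classification of finite simple groups. Without the classification we show that $\LL(B)\geq 2r+1-\lfloor 2r/p\rfloor$ when the defect groups have $p$-rank $r$, and this is sharp for $p>2r$.
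\end{abstract}


\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p$. Let $B$ be a block of $kG$, where $G$ is a finite group, and let $D$ be a defect group, of order $p^d$. The Loewy length $\LL(B)$ is the nilpotency index of $\Rad(B)$. It equals $1$ precisely when $d=0$, and our subject is how quickly it must grow with $d$.

When $G$ is $p$-solvable, $\LL(B)>(p-1)d$ by~\cite{ko84}. Two lower bounds are known for arbitrary $G$. Rouquier~\cite{ro06} and Oppermann~\cite{op07} showed that $\LL(B)$ exceeds the $p$-rank of $D$, as conjectured by Benson, and K\"ulshammer~\cite{ku82} showed that for $D\neq 1$
\begin{equation}\label{exp}
\LL(B)-1\geq \exp(D)/p.
\end{equation}
Koshitani, K\"ulshammer and Sambale~\cite{kks14} combined these to bound $d$ by a function of order $\LL(B)^2\log\LL(B)$, and they raised the possibility that $d<\LL(B)$ always holds. Eaton and Livesey~\cite{el17} proved this for $2$-blocks with abelian defect groups, and conjectured it for abelian defect groups at every prime.

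We prove that $d<\LL(B)$ for every block of every finite group when $p>7$ (Theorem~\ref{main}). For the four remaining primes we do not obtain this inequality, but we do show that $d\leq c\LL(B)$ for an absolute constant $c$ (Theorem~\ref{linear}). Since the principal block of $SL_2(p^d)$ has Loewy length $2d+1$, the least Loewy length of a $p$-block of defect $d$ therefore grows linearly with $d$, uniformly in $p$.

The proofs go through a reduction to quasisimple groups and the classification of finite simple groups, and they need three new estimates. The first holds for all blocks and is independent of the classification: if $D$ contains $(C_n)^r$, then $\LL(B)\geq 2r+1-\lfloor 2r/n\rfloor$. For large $p$ this nearly doubles the bound of Rouquier and Oppermann. The second concerns classical groups in non-defining characteristic, where we build long non-zero products in the radical out of the centre of the group algebra of a Levi subgroup. The third concerns defining characteristic. There it is a familiar idea to bound Loewy lengths by composing intertwining operators between induced modules; see~\cite{ak89} for Frobenius kernels and~\cite{pi97} for generic principal series. This falls short of $d$ when the rank is large compared with the field, because every character of the torus is then trivial on many coroots. We show that such coroots make certain modules for $SL_3(q)$ longer, and that on average the gain outweighs the loss.

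Section~\ref{homocyclic} contains the first estimate and Section~\ref{prelim} the reduction. Groups of Lie type are treated in Sections~\ref{cross} and~\ref{defining}. The main result is deduced in Section~\ref{proofmain}, and Section~\ref{other} deals with $p\leq 7$.

We write $e_B$ for the identity of $B$, $d(B)$ for its defect and $l(B)$ for the number of its simple modules. We put $\lambda(B)=\LL(B)-1$, and $\ell(S)=\LL(P(S))-1$ for a simple module $S$ with projective cover $P(S)$. Both $\lambda$ and $\ell$ are additive over tensor products of algebras. The $p$-adic valuation is $\nu_p$.


\section{Homocyclic subgroups of defect groups}
\label{homocyclic}

\begin{theorem}\label{rank}
Let $B$ be a block whose defect groups contain a subgroup isomorphic to $(C_n)^r$, where $n>1$ is a power of $p$. Then
$\lambda(B)\geq 2r-\lfloor 2r/n\rfloor$.
\end{theorem}

As in~\cite{op07,ro06}, we work at a point of a parameter space which is generic for the simple modules. Our parameters describe matrix factorizations, chosen by analogy with those that Orlov~\cite{or09} attaches to the points of a hypersurface.

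Let $A$ be a commutative ring. A \emph{factorization} of $w\in A$ is a $\Z/2$-graded $A$-module with an odd endomorphism $\partial$ such that $\partial^2=w$. If $w=0$ we call it a \emph{complex}. The tensor product of factorizations of $w$ and $w'$ is a factorization of $w+w'$. We write $\{u,v\}$ for the factorization $A\oplus A\theta$ of $uv$ with $\partial 1=u\theta$ and $\partial\theta=v$, and we ignore shifts of parity. The next two lemmas are standard; compare~\cite{kr08} and~\cite{abi07} respectively.

\begin{lemma}\label{eliminate}
Let $u,v\in A[y]$, where the leading coefficient of $u$ is a unit. Let $N$ be a factorization, free over $A[y]$, such that $\{u,v\}\otimes N$ is a factorization of an element of $A$. Then the $A[y]$-linear projection $\{u,v\}\otimes N\to\theta N/u\theta N$ is a homotopy equivalence over $A$.
\end{lemma}

\begin{proof}
The kernel is $N\oplus u\theta N=N\oplus\partial N$, and $\partial$ is injective on $N$, so the kernel is contractible. The projection splits as a map of graded $A$-modules.
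\end{proof}

Call a complex of free modules \emph{plain} if it is homotopy equivalent to a free module with zero differential.

\begin{lemma}\label{ghost}
Let $C$ be a regular local ring, and let $K$ be the Koszul complex on a regular system of parameters, graded modulo $2$. Suppose that the identity of $K$ factors up to homotopy through a complex having a filtration with $L$ plain factors. Then $L>\dim C$.
\end{lemma}

\begin{proof}
Let $K^{(i)}$ be the quotient of $K$ by its terms of homological degree less than $i$. The maps $K=K^{(0)}\to K^{(1)}\to\cdots\to K^{(\dim C)}=C$ are zero on homology. Their composite is not null-homotopic, as we see by reducing modulo the maximal ideal. On the other hand, a map out of a plain complex is null-homotopic if it is zero on homology. By induction, a map out of the filtered complex becomes null-homotopic when followed by $L$ maps which are zero on homology.
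\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank}]
Write $r=cn+m$ with $0\leq m<n$. Let $I$ be a disjoint union of sets $I_0,\ldots,I_c$ with $|I_0|=m$ and $|I_j|=n-1$ for $j\geq1$. The group algebra of the given subgroup is
$$R=k[t_1,\ldots,t_c,\ x_i\ (i\in I)]/(t_j^n,\ x_i^n),$$
and it is a direct summand of $B$ as an $R$-$R$-bimodule. If $m>0$, let $t_0=z$ be a further indeterminate; if $m=0$, put $z=0$. Whenever an index $i\in I$ appears, $j$ denotes the index with $i\in I_j$.

Let $\mathcal X$ be the variety of pairs $(a,\tau)\in k^I\times k^I$ with $\sum_{i\in I_0}\tau_ia_i^n=1$, no condition being imposed if $m=0$. It is smooth and irreducible. Put
$$\mathcal K(a,\tau)=\bigotimes_{i\in I}\{x_i-a_it_j,\ \tau_i(x_i-a_it_j)^{n-1}\}.$$
Since $(x_i-a_it_j)^n=x_i^n-a_i^nt_j^n$, tensoring an $R$-module $S$ with $\mathcal K(a,\tau)$ over the polynomial ring in the generators of $R$ gives a factorization $\Psi(S)$ of $-z^n$ over $k[\mathcal X][z]$.

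Over the function field of $\mathcal X$, the factorization $\Psi(S)$ is isomorphic to one defined over $k[z]$. This is clear if $m=0$. If $m>0$, the theory of elementary divisors shows that it is a direct sum of factorizations $\{z^e,-z^{n-e}\}$. Choose a closed point $(a',\tau')$ of $\mathcal X$, with local ring $C$, such that for every simple $B$-module $S$ this isomorphism and its inverse are defined over $C$. If $m>0$, fix $i_0\in I_0$ with $a'_{i_0}\neq0$. The elements
$$b_i=a'_i-a_i\quad(i\in I),\qquad \sigma_i=\tau'_i-\tau_i\quad(i\in I),$$
with $\sigma_{i_0}$ omitted if $m>0$, form a regular system of parameters of $C$.

For an $R$-$R$-bimodule $M$, let $\Phi(M)$ be obtained from $M\otimes_kC[z]$ by tensoring with $\mathcal K(a,\tau)$ through the left action and with $\mathcal K(a',-\tau')$ through the right action. This is a complex of free $C[z]$-modules, and $\Phi$ is exact. The radical layers of $B$ are sums of bimodules $S\otimes_kT^*$ with $S$ and $T$ simple. By the choice of $(a',\tau')$, the complex $\Phi(S\otimes_kT^*)$ is obtained by extending scalars from $k$ to $C$, so it is plain over $C$. Moreover, with $h=\lfloor n/2\rfloor$, multiplication by $z^h$ is null-homotopic on it, since this is so on each $\{z^e,-z^{n-e}\}$.

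We now compute $\Phi(R)$. Put $A=C[z,t_1,\ldots,t_c]/(t_1^n,\ldots,t_c^n)$, $y_i=x_i-a_it_j$ and $y'_i=x_i-a'_it_j$. Over $A[x_i]$ consider
$$\{y_i,\tau_iy_i^{n-1}\}\otimes\{y'_i,-\tau'_i(y'_i)^{n-1}\}\otimes\{x_i^n,\sigma_i\},$$
a factorization of $(\tau'_i(a'_i)^n-\tau_ia_i^n)t_j^n\in A$. If we apply Lemma~\ref{eliminate} to the third factor and take the tensor product over $A$ for all $i$, we get $\Phi(R)$. If we use the second factor instead, we get
$$\bigotimes_{i\in I}\{b_it_j,\ \tau_i(b_it_j)^{n-1}\}\otimes\{(a'_it_j)^n,\ \sigma_i\}.$$
When $m>0$, apply the lemma once more, to $\{(a'_{i_0}z)^n,\sigma_{i_0}\}$. We obtain a $C[z]$-linear map, which is a homotopy equivalence over $C$, from $\Phi(R)$ to
$$\Theta=A/(z^n)\otimes\bigotimes_{i}\{b_it_j,\ \tau_i(b_it_j)^{n-1}\}\otimes\bigotimes_{i\neq i_0}\{0,\sigma_i\}.$$

Let $\theta_i$ be the odd generator of $\{b_it_j,\tau_i(b_it_j)^{n-1}\}$. Grade $\Theta$ by $(\Z/n)^{c+1}$, giving $t_j$ the $j$-th basis vector as its degree and $\theta_i$ the opposite degree. The differential has degree zero. For $0\leq e\leq n-1-m$ (with $e=0$ if $m=0$), let $\Theta_e$ be the component of the same degree as $z^e$. It is the tensor product of $\bigotimes\{0,\sigma_i\}$ with the free $C$-module on the elements $z^e\prod_{i\in I'}t_j\theta_i$, where $I'\subseteq I$. The maps $\tau_i(b_it_j)^{n-1}$ vanish on $\Theta_e$, because each $\theta_i$ is accompanied by $t_j$. Hence $\Theta_e$ is the Koszul complex $K$ on our parameters.

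Thus the identity of $K$ factors through $\Phi(B)$, and $\lambda(B)\geq\dim C$ by Lemma~\ref{ghost}. Now $\dim C$ is $2r-2c$ if $m=0$ and $2r-2c-1$ otherwise. This proves the theorem unless $0<2m<n$. In that case $h\leq n-1-m$, and $z^h$ maps $\Theta_0$ isomorphically onto $\Theta_h$. So the identity of $K$ factors through the endomorphism $z^h$ of $\Phi(B)$. That endomorphism is null-homotopic on $\Phi(\Rad(B)^{\lambda(B)})$, so it factors up to homotopy through $\Phi(B/\Rad(B)^{\lambda(B)})$. Lemma~\ref{ghost} now gives $\lambda(B)\geq\dim C+1=2r-2c$, as required.
\end{proof}

Equality holds for the principal block of $SL_2(p^r)$ when $p>2r$, by~\cite{ajl83}. Taking $r=2$ and using~(\ref{exp}), we obtain the following.

\begin{corollary}
If $p\geq5$ and $\LL(B)\leq4$, then $d(B)\leq1$.
\end{corollary}


\section{Further preliminary results}
\label{prelim}

\begin{lemma}\label{normal}
Let $N\lhd G$, and let $B$ be a block of $G$ with defect group $D$ covering a $G$-stable block $b$ of $N$. Let $S$ be a simple $b$-module with stabilizer $I$ in $G$. Then there is a block $B'$ of a central extension of $I/N$ by a $p'$-group such that
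$$\lambda(B)\geq\ell(S)+\lambda(B')\quad\mbox{and}\quad p^{d(B')}\geq[D\cap I:D\cap N].$$
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the annihilator in $kN$ of the sum of the conjugates of $S$, and put $A=kG/\mathfrak nkG$. This algebra is $G/N$-graded, and $\Ind_N^GS$ is a progenerator for it. As $S\subseteq\Rad^{\ell(S)}P(S)$, we have $\Ind_N^GS\subseteq\Rad^{\ell(S)}\Ind_N^GP(S)$. Hence $\LL(B)\geq\ell(S)+\LL(Ae_B)$.

The identity $\epsilon$ of $\End_k(S)\subseteq kN/\mathfrak n$ is a full idempotent of $A$. By Clifford theory $\epsilon A\epsilon\cong\End_k(S)\otimes k_\alpha[I/N]$ as graded algebras, for a twisted group algebra $k_\alpha[I/N]$. The latter is a sum of blocks of a central $p'$-extension $\tilde I$ of $I/N$. So $Ae_B$ is Morita equivalent to $k\tilde Ie$, where $e$ corresponds to $\epsilon e_B$.

Write $e_B=\sum_{x\in G/N}e_x$ in the graded algebra $(kGe_b)^N$. The identity component $Z(b)$ of this algebra is local, so its homogeneous non-units span a nilpotent ideal. Only the $D$-fixed cosets $x$ contribute to the non-zero idempotent $\Br_D(e_B)$. Therefore $e_x$ is a unit for some $D$-fixed $x$. Then $\epsilon e_x=e_x\epsilon\neq0$ in $A$, so $x\in I/N$ and a preimage of $x$ lies in the support of $e$. This preimage centralizes the $p$-subgroup $Q$ of $\tilde I$ lifting $(D\cap I)N/N$. Thus $\Br_Q(e)\neq0$, and some block $B'$ of $k\tilde Ie$ has a defect group containing $Q$.
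\end{proof}

By a \emph{$p'$-cover} we mean the largest perfect central extension of a non-abelian simple group by a $p'$-group. For a block $b$ of a $p'$-cover $K$, let $o(b)$ be the largest value of $\nu_p|\Omega|$, where $\Omega$ is an orbit of $\Aut(K)_b$ on the simple $b$-modules. Note that $o(b)\leq\nu_p|\Out(K)|$ and $p^{o(b)}\leq l(b)$.

\begin{proposition}\label{reduce}
Fix $p$ and $c\geq1$. If $d(b)+o(b)\leq c\lambda(b)$ for all blocks $b$ of $p'$-covers, then $d(B)\leq c\lambda(B)$ for all blocks $B$ of finite groups. The same holds when both hypothesis and conclusion are restricted to blocks of maximal defect.
\end{proposition}

\begin{proof}
Let $Z=O_{p'}(Z(G))$ and use induction on $[G:Z]$. We may suppose $G\neq Z$. Let $N/Z$ be a minimal normal subgroup of $G/Z$, and let $b$ be a block of $N$ covered by $B$. By the Fong--Reynolds correspondence we may take $b$ to be $G$-stable. Then $D\cap N$ is a defect group of $b$.

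We claim that there is a non-empty $G$-stable set $\Omega$ of simple $b$-modules with $c\ell(S)\geq d(b)+\nu_p|\Omega|$ for all $S\in\Omega$. If $N/Z$ is abelian, then $b$ is a matrix algebra over $kO_p(N)$, and the claim is clear. Otherwise $b\cong b_1\otimes\cdots\otimes b_t$, where the $b_i$ are blocks of the $p'$-covers of the simple factors of $N/Z$ and are permuted transitively by $G$. Take an orbit, under the automorphisms stabilizing $b_1$, of simple modules with $\ell=\lambda(b_1)$. Transport it to each $b_i$, and let $\Omega$ be the product of these sets. This proves the claim.

Choose $S$ in a shortest $D$-orbit on $\Omega$, so that $[D:D\cap I]$ divides $|\Omega|$. By Lemma~\ref{normal} and induction,
$$c\lambda(B)\geq d(b)+\nu_p|\Omega|+\nu_p[D\cap I:D\cap N]\geq d(B).$$
If $D$ is a Sylow subgroup of $G$, then the choice of $S$ makes $D\cap I$ a Sylow subgroup of $I$, so every block used above has maximal defect.
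\end{proof}

Let $\mathcal O$ be a sufficiently large complete discrete valuation ring of characteristic zero with residue field $k$. Let $c$ be a block of a finite group $L$ with abelian defect group $Q$, maximal Brauer pair $(Q,e_Q)$ and inertial quotient $E$. For $u\in Q$ let $(u,e_u)$ be the Brauer element contained in $(Q,e_Q)$. Define
$$z(u)=\mathrm{Tr}_{C_L(u)}^L(ue_u)\in Z(\mathcal OL),$$
and let $[u]\in kQ$ be the sum of the $E$-orbit of $u$. The following is well known.

\begin{lemma}\label{centre}
We have $\Br_Q(z(u))e_Q=[u]e_Q$. Consequently $\LL(c)\geq\LL((kQ)^E)$.
\end{lemma}

\begin{proof}
Only the $Q$-fixed conjugates $(u',e')$ of $(u,e_u)$ contribute, each giving $u'\Br_Q(e')e_Q$. If $\Br_Q(e')\neq0$, then $Q\langle u'\rangle$ lies in a defect group of $c$, so $u'\in Q$. The non-zero terms therefore come from the conjugates contained in $(Q,e_Q)$, and these are the $E$-conjugates. It follows that $(kQ)^E$ is a quotient of a subalgebra of $Z(c)$.
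\end{proof}


\section{Groups of Lie type in non-defining characteristic}
\label{cross}

In this section $\bG$ is a simple, simply connected algebraic group in characteristic other than $p$, and $G=\bG^F$ is quasisimple, with field parameter $q$. Put $Z=O_p(Z(G))$. Let $b$ be a block of $G/Z$ with defect group $D$ of order $p^d$. Let $p^v$ be the $p$-part of the order of the group of field automorphisms. If $p$ divides $q^m-1$, then so does $p^{v+1}$. We refer to~\cite{ce04} for background.

\begin{proposition}\label{exceptional}
If $p>7$ and $G$ is of exceptional type, then $d+o(b)\leq\lambda(b)$.
\end{proposition}

\begin{proof}
We may suppose $D\neq1$. As $p$ does not divide the order of the Weyl group, the Sylow $p$-subgroups are homocyclic, of exponent $p^e$ say, and $o(b)\leq v\leq e-1$. The centralizer $C_{\bG}(D)$ is a Levi subgroup. Since $D$ is a radical subgroup, it is the Sylow $p$-subgroup of $\mathbf S^F$, where $\mathbf S=Z^\circ(C_{\bG}(D))$. Hence $D\cong(C_{p^e})^r$ with $r\leq8$, and it suffices to show that $\lambda(b)\geq er+e-1$.

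This follows from Theorem~\ref{rank} if $e=1$, and from~(\ref{exp}) if $e\geq3$ or if $e=2$ and $r\leq5$. Suppose $e=2$ and $r\geq6$. Then $q\equiv\pm1\pmod p$. As a module for the inertial quotient $E$ we have $D\cong Y/p^2Y$, where $Y$ is the cocharacter lattice of the Sylow $\Phi_1$- or $\Phi_2$-subtorus of $\mathbf S$. Now $S^2(Y)$ has a non-zero $E$-invariant, hence so does $S^2(Y/pY)=\Rad(kD)^2/\Rad(kD)^3$. As $E$ is a $p'$-group, this invariant lifts to some $y\in(kD)^E$. The graded algebra associated with $kD$ agrees with a polynomial ring in degrees below $p^2$, so $y^{(p^2-1)/2}\neq0$. Lemma~\ref{centre} gives $\lambda(b)\geq60$.
\end{proof}

For the rest of the section $G$ is classical and $p$ is odd. Take a regular embedding $\bG\leq\tilde{\bG}$ and put $\tG=\tilde{\bG}^F$, with $\tG=GL_n^\epsilon(q)$ when $G=SL_n^\epsilon(q)$. Let $G_1/G$ be the Hall $p'$-subgroup of $\tG/G$. Let $\tilde b$ be a block of $\tG$ covering the block of $G$ which dominates $b$. We write $\cE(\tG,p')$ for the union of the Lusztig series labelled by $p'$-elements.

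\begin{lemma}\label{HC}
Let $L$ be a split Levi subgroup of $\tG$, and let $c$ be a block of $L$ with abelian defect group $Q$. Suppose that, for some irreducible character $\chi$ of $\tilde b$, the component of ${}^*R_L^{\tG}\chi$ in $c$ has degree with $p$-part $[L:Q]_p$. For $1\leq i\leq m$ let $u_i$ and $u'_i$ generate the same subgroup of $Q\cap G$. If
$$\Big(\sum_{x\in Z}x\Big)\prod_{i=1}^m\big([u_i]-[u'_i]\big)\neq0$$
in $kQ$, then $\lambda(b)\geq m$.
\end{lemma}

\begin{proof}
Put $z_i=z(u_i)-z(u'_i)$, and let $\psi\in\cE(L,p')$. The group $M=C_L(u_i)$ is the group of rational points of a Levi subgroup, since $p$ is good and the derived group is simply connected. For a $p'$-element $y$ of $M$, the character formula for Lusztig restriction gives $\psi(u_iy)={}^*R_M^L\psi(u_iy)$. This equals ${}^*R_M^L\psi(y)$, because $u_i$ is central in $M$ and all constituents lie in $\cE(M,p')$. The same holds for $u'_i$. As $e_{u_i}=e_{u'_i}$ is supported on $p'$-elements, $\psi(z_i)=0$. So $z_i$ annihilates every lattice whose constituents lie in $\cE(L,p')$.

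Let $U$ be the unipotent radical of a parabolic subgroup with Levi complement $L$, and put $e_U=|U|^{-1}\sum_{x\in U}x$. Every simple $k\tG$-module occurs in the reduction of a character in $\cE(\tG,p')$ (see~\cite[Chapter 14]{ce04}), and Harish-Chandra restriction preserves these series. Hence $z_ie_U$ annihilates every simple $k\tG$-module. It also lies in $kG_1$, so
$$z_ie_U\in\Rad(kG_1)=\Rad(kG)kG_1.$$

Consider the $L$-fixed idempotent $f=e_Ue_{\tilde b}e_c$, which is a relative trace from $Q$ to $L$. If $\Br_Q(f)$ were zero, then $f$ would be a sum of relative traces from proper subgroups of $Q$. By Green's theorem $p[L:Q]_p$ would then divide $\dim fV$ for every $k\tG$-module $V$, contrary to the hypothesis on $\chi$. So $\Br_Q(f)\neq0$. As the maximal Brauer pairs of $c$ are conjugate, $f'=\Br_Q(f)e_Q$ is a non-zero idempotent of $kC_{\tG}(Q)$.

Write $\zeta=\sum_{x\in Z}x$. By Lemma~\ref{centre},
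$$\Br_Q(\zeta z_1\cdots z_mf)e_Q=\zeta\prod_i([u_i]-[u'_i])f'.$$
This is non-zero, because $kC_{\tG}(Q)f'$ is free over the central subalgebra $kQ$. The $z_i$ commute with $e_U$, so we conclude that $\zeta\Rad(kG)^me_{\tilde b}\neq0$. Thus $\Rad(k[G/Z])^m$ has a non-zero component in some conjugate of $b$.
\end{proof}

We next recall the structure of $\tilde b$. Let $s$ be the semisimple $p'$-element of the dual group labelling it. The centralizer $\mathbf C$ of $s$ is connected. In type $A$ it gives a product of general linear and unitary groups $X$. In the other types it gives, up to isogenies of $2$-power degree, the product of a central torus with general linear, unitary, symplectic and special orthogonal groups $X$. We use the following facts.

\begin{itemize}
\item The blocks labelled by $s$ correspond, compatibly with Jordan decomposition, to the unipotent blocks of the group dual to $\mathbf C$. The correspondence preserves defect groups, Brauer categories and heights (\cite{ce99} and~\cite[Theorem 1.4]{en13}). The same is true in Levi subgroups, and Jordan decomposition commutes with Harish-Chandra restriction~\cite[Section 4.7]{gm20}.
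\item A unipotent block of a factor $X$ is described by a core and a weight $w$~\cite{fs82,fs89}. Let $\F$ be the field of the natural module of $X$, let $h$ be the order of $|\F|$ modulo $p$, and put $p^a=|GL_h(\F)|_p$. The defect groups are then Sylow $p$-subgroups of $C_{p^a}\wr S_w$.
\end{itemize}

Let $a_1,\ldots,a_r$ be the list in which each factor $X$ contributes its number $a$ exactly $w$ times. Each $a_i$ exceeds $v$. We distinguish two cases.

\emph{Case I: $G=SL_n^\epsilon(q)$ and $p$ divides $q-\epsilon$.} Here $d(\tilde b)\leq\sum a_i+r/(p-1)$.

\emph{Case II: all other groups.} Here $Z=1$ and $\tG=O_p(Z(\tG))\times G_1$. So $D$ contains $(C_p)^r$, and $d\leq\sum a_i+r/(p-1)$.

\begin{lemma}\label{classical}
In Case II, $\lambda(b)\geq\frac{p+1}4\sum(a_i-1)$. In Case I, if $r\geq5$, then $\lambda(b)\geq\frac{p-1}6\sum a_i$.
\end{lemma}

\begin{proof}
We first construct $L$, $c$ and $\chi$, one factor $X$ at a time. Put $w'=w$ and $w''=0$ if $X$ is a general linear group or $p$ is a linear prime for $X$. Otherwise put $w'=\lfloor w/2\rfloor$ and $w''=w-2w'$. Then $X$ has a split Levi subgroup $GL_h(\F)^{w'}\times X'$, where $X'$ has a unipotent block with the given core and weight $w''\leq1$. Take the product of this block with the principal block of $GL_h(\F)^{w'}$. Its defect group is a direct product of at least $w/2$ cyclic groups of order $p^a$, each normalized by the inertial quotient, and its characters have height zero.

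Within a Harish-Chandra series, unipotent characters are labelled by partitions or bipartitions. Fix a series meeting the block of $X'$. Among the characters of the block in this series choose $\mu$ with a row of greatest possible length. Lengthen that row by $hw'$ to obtain a character $\chi_X$ of $X$. This does not change the core. By the Littlewood--Richardson rule, a constituent $\xi\otimes\mu'$ of the Harish-Chandra restriction of $\chi_X$ has the diagram of $\mu'$ contained in that of $\chi_X$. If $\mu'$ lies in our block, then it has the same diagram as $\mu$, by the choice of $\mu$. In that case $\xi$ is trivial and the multiplicity is one. So the component in our block is irreducible or, for a degenerate label, a sum of at most two characters of the same degree.

The product of these Levi subgroups gives a split Levi subgroup of $\mathbf C$. It is the centralizer of $s$ in a split Levi subgroup of the dual of $\tilde{\bG}$. By the facts above we obtain $L$, $c$ and $\chi$ as in Lemma~\ref{HC}.

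In Case II we have $Q\cap G=Q_1\times\cdots\times Q_t$, where the $Q_i$ are cyclic and $E$-stable, and each $p^{a}$ occurs among their orders at least half as often as $a$ occurs in our list. Let $u=1+x$ generate a factor of order $p^a\geq p^2$. Then $E$ acts on $\langle u\rangle$ through the group of $j$-th roots of unity $\omega\in\Z_p$, for some $j$ dividing $p-1$. Modulo $x^{2p}$,
$$[u]-[u^{1+p}]\equiv-x^p\sum_\omega\omega(1+x)^\omega .$$
The coefficient of $x^{j-1}$ in the sum is $\sum_\omega\omega\binom{\omega}{j-1}=j/(j-1)!\neq0$. So the $m$-th power of $[u]-[u^{1+p}]$ is non-zero whenever $m(2p-2)\leq p^a-1$, and in particular for $m=(p+1)(a-1)/2$. Multiplying these powers together over all factors and applying Lemma~\ref{HC} gives the first bound.

In Case I each factor has $h=1$ and empty core, and the Levi subgroup of $\mathbf C$ is a torus. So $E=1$, and $Q=Q_1\times\cdots\times Q_t$ is the Sylow $p$-subgroup of a maximal torus of $\tG$, decomposed according to its irreducible summands on the natural module. Here $t\geq3$, and we arrange that $|Q_1|\leq\cdots\leq|Q_t|$. The determinant maps each $Q_i$ onto the Sylow $p$-subgroup of $\tG/G$, and $Z$ projects injectively into each $Q_i$. Correct the determinants of generators of $Q_3,\ldots,Q_t$ by elements of $Q_1$. This gives a subgroup of $Q\cap G$ which is isomorphic to $Q_3\times\cdots\times Q_t$ and meets $Z$ trivially. Since $u-u^{-1}$ generates $\Rad(k\langle u\rangle)$, Lemma~\ref{HC} gives
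$$\lambda(b)\geq\sum_{i=3}^t(|Q_i|-1)\geq\frac13\sum_{i=1}^t(|Q_i|-1)\geq\frac16\sum_{i=1}^r(p^{a_i}-1),$$
and the second bound follows.
\end{proof}

\begin{proposition}\label{crossclassical}
If $p>7$ and $G$ is classical, then $d+o(b)\leq\lambda(b)$.
\end{proposition}

\begin{proof}
Consider Case II, where $o(b)\leq v$. If $r\leq1$, then $D$ is cyclic and $l(b)<p$, so $o(b)=0$ and~(\ref{exp}) suffices. Let $r\geq2$ and put $\sigma=\sum(a_i-1)$. Then $d\leq\sigma+1.1r$, while $\lambda(b)\geq3\sigma$ by Lemma~\ref{classical} and $\lambda(b)\geq20r/11$ by Theorem~\ref{rank}. If $v=0$, then $d\leq(1/3+0.605)\lambda(b)$. If $v>0$, then $\sigma\geq rv$, so $d+v\leq(1+1.1+0.5)\sigma\leq\lambda(b)$.

In Case I we have $o(b)\leq\nu_p|Z|+v$ and $d=d(\tilde b)-\nu_p(q-\epsilon)-\nu_p|Z|$. So $d+o(b)\leq d(\tilde b)\leq1.1\sum a_i$, and Lemma~\ref{classical} suffices when $r\geq5$.

Suppose that $r\leq4$. Then $l(\tilde b)\leq5$, and $\tilde b$ has an abelian defect group $\tilde D$ of rank $r$ with $\tG=G_1\tilde D$. By~\cite{kn79} each simple $\tilde b$-module has vertex $\tilde D$. It is induced from the stabilizer of any simple constituent of its restriction to $G$, so these stabilizers have $p'$-index in $\tG$. The simple $b$-modules therefore fall into at most five $\tG_b$-orbits, each of length prime to $p$. Automorphisms stabilizing $b$ permute these orbits, so $o(b)=0$. Finally $D$ is abelian of rank at most $4$. So $d\leq\lambda(b)$, by Theorem~\ref{rank} if $D$ is elementary abelian and by~(\ref{exp}) otherwise.
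\end{proof}


\section{Groups of Lie type in defining characteristic}
\label{defining}

Now let $p>7$, and let $G=\bG^F$ with $\bG$ simple, simply connected and defined over $\F_q$, where $q=p^f$. The blocks of positive defect have maximal defect $d$, and there is one for each character $\omega$ of $Z(G)$. Fix $\omega$ and call its block $b$. Put $v=\nu_p(f)$, so that $o(b)\leq v\leq f/11$.

Let $TU$ be a Borel subgroup of $G$, and let $\Phi$ be the reduced relative root system, with base $\Delta$. For $I\subseteq\Delta$ we use the usual notation $\Phi_I$, $L_I$ and $w_I$ for the subsystem, the Levi subgroup and the longest element. The rank one subgroup $G_\beta$ belonging to a root $\beta$ is either $SL_2(p^{\delta_\beta})$ or $SU_3(q)$. In the second case, which occurs only in $SU_{2n+1}(q)$, we call $\beta$ \emph{unitary} and put $\delta_\beta=3f$. Thus $d=\sum_{\beta>0}\delta_\beta$.

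For a character $\chi:T\to k^\times$, let $\chi_\beta$ be its restriction to $T_\beta=T\cap G_\beta$, and put
$$\varepsilon_\beta=\begin{cases}0&\mbox{if }\chi_\beta=1,\\ \delta_\beta&\mbox{if $\chi_\beta\neq1$ and $\beta$ is not unitary},\\ 2&\mbox{if $\chi_\beta\neq1$ and $\beta$ is unitary}.\end{cases}$$
Write $M(\chi)=\Ind_{TU}^G\chi$. For $w$ in the Weyl group let $\mathsf T_w:M({}^w\chi)\to M(\chi)$ be the standard intertwining operator, given by summing over the Bruhat cell of $w$. We disregard non-zero scalar factors. Let $N(w)$ be the set of positive roots made negative by $w$. We need the following.

\begin{enumerate}
\item[(a)] If lengths add, then $\mathsf T_{xy}=\mathsf T_y\mathsf T_x$. The image of $\mathsf T_{w_\Delta}$ is simple. If $\gamma\in\Delta$ and $\chi_\gamma=1$, then $\mathsf T_{s_\gamma}$ is the projection of $M(\chi)=R_{L_\gamma}^G(\chi)\oplus R_{L_\gamma}^G(\mathrm{St}\otimes\chi)$ onto the second summand. See~\cite{cl76}.
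\item[(b)] The fixed points on a simple $kG$-module of the unipotent radical of a parabolic subgroup form a simple module for the Levi subgroup~\cite{sm82}.
\item[(c)] For $SL_2(p^\delta)$, the module $M(\chi)$ has Loewy length $\delta+1$ if $\chi\neq1$~\cite{bs00}, and $\ell(S)=2\delta$ for every non-projective simple module $S$~\cite{ajl83}.
\end{enumerate}

Say that a map $X\to Y$ has \emph{depth at least} $m$ if its image lies in $\Rad^mY$. Such lower bounds add under composition. By (b) and Frobenius reciprocity, $R_L^G(\Rad Y)\subseteq\Rad R_L^G(Y)$, so they are also preserved by Harish-Chandra induction.

\begin{lemma}\label{levi}
The map $\mathsf T_w$ into $M(\chi)$ has depth at least $\sum_{\beta\in N(w)}\varepsilon_\beta$. If $\chi$ extends $\omega$ and $X$ is a simple $kL_I$-module whose highest weight line affords $\chi$, then
$$\lambda(b)\geq\ell(X)+\sum_{\beta\in\Phi^+\setminus\Phi_I}\varepsilon_\beta.$$
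\end{lemma}

\begin{proof}
By (a), the first statement reduces to rank one with $\chi\neq1$. There $M(\chi)$ has simple head and simple socle, and the socle is the image of the operator. For $SL_2$ we use (c). For $SU_3(q)$ the head and socle are $L(x-1,y-1)$ and $L(q-y,q-x)$, where $1\leq x,y\leq q$ and $(x,y)\neq(1,1),(q,q)$. By Weyl's formula their dimensions sum to at most $\phi(x,y)+\phi(q+1-x,q+1-y)$, where $\phi(x,y)=xy(x+y)/2$. This expression is strictly convex in each variable. It equals $q^3+1$ at the two excluded corners and $q^2+q$ at the other two. So $M(\chi)$ has a third composition factor, and its Loewy length is at least $3$.

Now take $w=w_\Delta w_I$. By the Bruhat decomposition, the composite of $\mathsf T_w$ with the surjection $M(\chi)\to R_{L_I}^GX$ is non-zero. Also $R_{L_I}^GX\subseteq\Rad^{\ell(X)}R_{L_I}^GP(X)$. The second statement follows.
\end{proof}

Call a character $t\mapsto t^a$ of $\F_{p^\delta}^\times$ \emph{good} if $a=\sum_{i<\delta}a_ip^i$ with $1\leq a_i\leq p-2$ for all $i$. There are $(p-2)^\delta$ good characters, and they are closed under inversion and Galois conjugation.

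\begin{lemma}\label{SL3}
Let $G=SL_3(q)$ and $\Delta=\{\alpha,\gamma\}$. If $\chi_\gamma=1$ and $\chi_\alpha$ is good, then $\mathsf T_{w_\Delta}$ has depth at least $2f+1$.
\end{lemma}

\begin{proof}
Let $a=\sum a_ip^i$ be the exponent of $\chi_\alpha$, and write weights in the order $(\alpha,\gamma)$. The Weyl module $W_i$ of highest weight $(p-1-a_i,a_i)$ is uniserial of length two, with socle $L(p-2-a_i,a_i-1)$. Put $W=\bigotimes_{i<f}W_i^{(i)}$, where the superscripts denote Frobenius twists.

A root element $x_\beta(t)$ acts on each $W_i$ as a polynomial in $t$ of degree less than $p$. So it acts on $W$ as a polynomial of degree less than $q$, whose coefficients are the tensor products of those for the $W_i$. By interpolation over $\F_q$, the image of $kG$ in $\End_k(W)$ is the tensor product of the images of $k\bG$ in the $\End_k(W_i)$. Hence $W$ is generated as a $kG$-module by its highest weight vector, and its socle is the simple module
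$$S_0=\Rad^fW=\bigotimes_iL(p-2-a_i,a_i-1)^{(i)}.$$

Write $M(\chi)=Y_1\oplus Y$ as in (a). We claim that $S_0$ is not a composition factor of $Y_1$. Indeed $Y_1$ is the summand of the group algebra of the additive group $\F_q^3$ on which a scalar $t$ acts as $t^a$. Filter this by powers of the augmentation ideal. Its composition factors then have the form $\bigotimes_i(\bar S^{m_i})^{(i)}$ with $\sum m_ip^i\equiv a\pmod{q-1}$, where $\bar S^m$ is the truncated symmetric power of $L(1,0)$. The highest weight of $\bar S^m$ is $(m,0)$, or is $(0,3p-3-m)$, or has coordinate sum $p-1$. So to obtain $S_0$ we need each $(a_i,m_i)$ to be $(1,p-3)$ or $(p-2,2p)$. Then $\sum(m_i-a_i)p^i=q-1+3\sum\pm p^i$, which is not divisible by $q-1$. This proves the claim.

The highest weight vector of $W$ affords ${}^{s_\alpha}\chi$ and generates a simple $kL_\alpha$-module. So $W$ is a quotient of the image $M_1$ of $\mathsf T_{s_\alpha}:M({}^{s_\alpha}\chi)\to M(\chi)$. By the claim, $M_1\cap Y_1$ maps to zero in $W$. Thus $W$ is a quotient of the projection $M_2$ of $M_1$ to $Y$, and $M_2\subseteq\Rad^fY$ by Lemma~\ref{levi}.

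By the dual of (b), $Y$ has simple socle $L(q-1,q-1-a)$. This is the image of $\mathsf T_{w_\Delta}$, and it is not isomorphic to $S_0$. As $\Rad^fM_2$ maps onto $S_0$, it is not semisimple. So $\Rad^{f+1}M_2$ is non-zero and contains the socle of $Y$.
\end{proof}

Suppose $\chi_\gamma=1$. By an \emph{$A_2$ through $\gamma$} we mean a subsystem of type $A_2$ which is the intersection of $\Phi$ with a plane containing $\gamma$. We call it good if $\chi_\beta$ is good for its roots $\beta\neq\pm\gamma$. It is enough to check one such root.

\begin{lemma}\label{gain}
Let $\Delta=\Delta_0\supset\cdots\supset\Delta_t$, where $\Delta_i$ consists of the roots in $\Delta_{i-1}$ orthogonal to some $\gamma_i\in\Delta_{i-1}$. Suppose that $\chi$ extends $\omega$ and that $\chi_{\gamma_i}=1$ for all $i$. Let $g_i$ be the number of good $A_2$ through $\gamma_i$ in $\Phi_{\Delta_{i-1}}$. Then
$$\lambda(b)\geq\sum_{\beta>0}\varepsilon_\beta+\sum_{i=1}^tg_i.$$
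\end{lemma}

\begin{proof}
We first show that if $\gamma$ and $-w\gamma$ are simple and $\chi_\gamma=1$, then the bound of Lemma~\ref{levi} for $\mathsf T_w$ can be increased by the number of good $A_2$ through $\gamma$ whose positive roots lie in $N(w)$.

This is trivial for $w=s_\gamma$. Otherwise $ws_\gamma$ makes some simple root $\alpha$ negative. Since it sends $\gamma$ to a simple root, it makes negative every positive root in the span of $I=\{\alpha,\gamma\}$ other than $\gamma$. Hence $w=xw_I$ with lengths adding. Put $\gamma'=-w_I\gamma$ and $w'=xs_{\gamma'}$. Then $\gamma'$ and $-w'\gamma'$ are simple, and $w'$ is shorter than $w$. By (a), $\mathsf T_{w_I}$ has the idempotent $\mathsf T_{s_{\gamma'}}$ as a right factor, so
$$\mathsf T_w=\mathsf T_{w_I}\mathsf T_x=\mathsf T_{w_I}\mathsf T_{s_{\gamma'}}\mathsf T_x=\mathsf T_{w_I}\mathsf T_{w'}.$$
Apply Lemma~\ref{SL3} to the first factor if $\Phi_I$ is a good $A_2$, and Lemma~\ref{levi} if not. Apply induction to the second factor, with ${}^{w_I}\chi$ in place of $\chi$.

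Now use this for $w=w_{\Delta_{i-1}}w_{\Delta_i}$, the root $\gamma_i$ and the conjugate of $\chi$ by $w_{\Delta_i}$. Since $w_{\Delta_i}$ fixes $\gamma_i$ and permutes $N(w)$, the counts are the same as for $\chi$. Composing these operators with $\mathsf T_{w_{\Delta_t}}$, we find that the non-zero map $\mathsf T_{w_\Delta}$ has at least the stated depth.
\end{proof}

The next lemma will compensate for the weak value of $\varepsilon_\beta$ at unitary roots.

\begin{lemma}\label{digits}
If $G$ is $SL_h(q)$ or $SU_h(q)$ with $h\leq9$, then $\lambda(b)\geq h(h-1)(f-1)$.
\end{lemma}

\begin{proof}
Let $\bH$ be the first Frobenius kernel of $\bG$, and let $\rho$ be the half sum of the positive roots of $\bG$. The weight $(p-2)\rho$ is $p$-regular. The injective hull $V$ of $S=L((p-2)\rho)$ over $\bH$ is a translate of the Steinberg module, so it is a $\bG$-module, with highest weight $p\rho$~\cite[II.11]{ja03}. Its Loewy length over $\bH$ is at least $h(h-1)+1$ (see~\cite{ak89} and~\cite[II.D]{ja03}; this lower bound does not depend on Lusztig's conjecture).

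Simple $\bG$-modules are semisimple over $\bH$. So for any $\bG$-module $V'$, the submodule $S\otimes V'^{(1)}$ lies in $\Rad^{h(h-1)}(V\otimes V'^{(1)})$, and it has the same Loewy length as $V'$. It follows that
$$M=V\otimes V^{(1)}\otimes\cdots\otimes V^{(f-2)}\otimes L(\varpi)^{(f-1)}$$
has Loewy length greater than $h(h-1)(f-1)$ over $\bG$. We take $\varpi$ zero or minuscule, such that $Z(G)$ acts on $M$ by $\omega$.

It remains to see that $G$ and $\bG$ have the same submodules in $M$. Every weight $\mu$ and root $\beta$ of $\bG$ satisfy $\langle\mu,\beta^\vee\rangle\leq8(p+\cdots+p^{f-1})+p^{f-1}<q$. So on the unipotent group $\mathbf U$ with $\mathbf U^F=U$, a matrix coefficient of $M$ has degree less than $q$ in each root coordinate. On $U$, once the coordinates of smaller height are fixed, those of a given height run through a translate of a product of $\F_q$-lines and sets $\{(t,\pm t^q):t\in\F_{q^2}\}$. No non-zero polynomial of degree less than $q$ in each variable vanishes on such a set. Hence a matrix coefficient vanishing on $U$ vanishes on $\mathbf U$. The same applies to the opposite group, and the two generate $\bG$.
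\end{proof}

\begin{proposition}\label{definingprop}
We have $\lambda(b)\geq d+v$.
\end{proposition}

\begin{proof}
For classical $G$, let $n$ be the Witt index of the natural module, or its dimension if $G$ is linear. The positive roots are the $e_i-e_j$, together with (depending on the type) the $e_i+e_j$ and $n$ \emph{end roots} proportional to the $e_i$. We write $t_1,\ldots,t_n$ for the corresponding eigenvalues of an element of $T$.

\medskip
\emph{Step 1: small rank, no unitary roots.}
Let $r=|\Delta|$, and let $I\subseteq\Delta$ be a set of at least $r/2$ pairwise orthogonal roots. Choose $\chi$ uniformly at random among the extensions of $\omega$. Let $X$ be a simple $kL_I$-module belonging to $\chi$ which is non-projective on each $G_\alpha$ with $\alpha\in I$. By (c) and Lemma~\ref{levi},
$$\lambda(b)-d\geq\sum_{\alpha\in I}\delta_\alpha-\Lambda,\qquad\mbox{where}\quad\Lambda=\sum_{\beta\in\Phi^+\setminus I,\ \chi_\beta=1}\delta_\beta.$$
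Since $|T_\beta\cap Z(G)|\leq2$, each root contributes at most $2f/(q-1)$ to the mean of $\Lambda$. It contributes $\delta_\beta/(p^{\delta_\beta}-1)$ when this intersection is trivial.

Suppose $f\geq2$ and that the Coxeter number of $\Phi$ is at most $2(q-1)/5$. The mean is then at most $2fr/5$, so $\lambda(b)-d\geq fr/10\geq v$. This covers the exceptional groups with $f\geq2$, and the classical ones with $f\geq2$ and $n\leq(q-1)/5$.

Suppose $f=1$. As $\Lambda$ is an integer, it suffices that its mean be less than $|I|+1$. This holds if $|\Phi^+|<6|I|+5$, and also if $|Z(G)|$ is odd and $|\Phi^+|<11|I|+10$. This covers $E_6$ and all groups with $r\leq4$.

Suppose $G=SU_{2n}(q)$ with $3\leq n\leq3q$. We can arrange that $\sum_I\delta_\alpha=nf$, while the mean is at most $2fn^2/(q^2-1)+2fn/(q-1)\leq3nf/4$. So these groups are covered as well.

\medskip
\emph{Step 2: $E_7(p)$ and $E_8(p)$.}
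Use Lemma~\ref{gain} with $t=1$, choosing $\chi$ at random subject to its hypotheses. For every positive $\beta\neq\gamma_1$ the product $T_\beta T_{\gamma_1}Z(G)$ is direct, so $\chi_\beta$ is uniformly distributed. There are $16$, respectively $28$, subsystems $A_2$ through $\gamma_1$. On average the bound exceeds $d$ by at least $0.9\cdot16-1-6.2>0$, respectively $0.9\cdot28-1-11.9>0$.

\medskip
\emph{Step 3: classical groups of large rank.}
Let $n\geq5$ and $t=\lfloor(n-3)/2\rfloor$. Take $\gamma_i=e_{2i-1}-e_{2i}$ for $i\leq t$, and call $\{2i-1,2i\}$ a \emph{pair}. The product $T_0=Z(G)\prod_iT_{\gamma_i}$ is direct, so characters $\chi$ as in Lemma~\ref{gain} exist. Choose one at random.

For each element of $T_0$ there is a scalar $z$ such that $t_j=z$ for all unpaired $j$ and $t_{2i-1}t_{2i}=z^2$ for all pairs. At least three indices are unpaired, so $z=1$ for an element lying in some $T_\beta$. It follows that $T_\beta\cap T_0=1$ if $\beta=e_i\pm e_j$ and $\{i,j\}$ is not a pair; for these roots $\chi_\beta$ is uniformly distributed. It also follows that $T_\beta\cap T_0\leq Z(G)$ for end roots.

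Let $\kappa=1$ if $G$ is linear and $\kappa=2$ otherwise. In $\Phi_{\Delta_{i-1}}$ there are $\kappa(n-2i)$ subsystems $A_2$ through $\gamma_i$. Their total number is $\kappa t(n-t-1)$. Here $t(n-t-1)\geq(n^2-2n-8)/4$, which is at least $n^2/5$ for $n\geq14$. We discard the $\kappa t$ positive roots supported on pairs.

If $G$ is not a unitary group, then averaging Lemma~\ref{gain} gives
$$\frac{\lambda(b)-d}{\kappa}\geq t(n-t-1)\frac{(p-2)^f}{q-1}-tf-\frac{n(n+1)f}{2(q-1)}.$$
For $f=1$ the right side is at least $0.2$ if $n=5$, at least $0.5$ if $n=6$, and at least $0.175n^2-n-0.3>0$ if $n\geq7$. For $f\geq2$ and $n>(q-1)/5\geq24$, it is at least $n(9^f/25-f/5-f/2)\geq nf/2\geq v$.

If $G$ is a unitary group and $n>3q$, we discard the end roots too, and obtain
$$\lambda(b)-d\geq n^2\,\frac{0.4(p-2)^{2f}-2f}{q^2-1}-5nf\geq n(1.2\cdot7^f-5.6f)\geq v,$$
using $(p-2)^2\geq7p$.

\medskip
\emph{Step 4: $SU_{2n+1}(q)$ with $n\leq3q$.}
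If $f\geq2$ and $n\leq4$, then Lemma~\ref{digits} suffices. In the other cases we partition $\{1,\ldots,n\}$ into intervals. They are to have size $1$ if $f=1$, and sizes between $5$ and $9$ if $f\geq2$. Let $L\cong\prod GL_j(q^2)$ be the corresponding Levi subgroup, with one factor for each interval, and let $X$ be a simple $kL$-module with $\ell(X)$ maximal. Its highest weight has the form $\chi=\prod t_i^{c_i}$ with $c_i\in\Z/(q^2-1)$.

Twisting $X$ by a linear character adds an arbitrary constant to the $c_i$ on each interval. We choose these constants one after another so that
\begin{itemize}
\item $c_i\not\equiv0\pmod{q-1}$ for all $i$;
\item $c_i+qc_{i'}\neq0$ whenever $i<i'$;
\item $c_i\neq c_{i'}$ whenever $i$ and $i'$ lie in different intervals.
\end{itemize}
For an interval of size $j$ these conditions exclude at most $\binom{j+1}2(q+1)+2jn$ values. This is less than $q^2-1$, both for $j=1$, $q\geq11$ and for $j\leq9$, $q\geq121$.

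The conditions are unaffected when we multiply $\chi$ by a power of $\prod t_i^{q-1}$. That character is the eigenvalue on the anisotropic line, so it is faithful on $Z(G)$. We may therefore assume that $\chi$ extends $\omega$, and that $\chi_\beta\neq1$ for all roots $\beta$ outside $L$.

If $f\geq2$, then Lemma~\ref{digits} gives $\ell(X)\geq\sum j(j-1)(2f-1)$. This exceeds $\nu_p|L|=\sum j(j-1)f$ by at least $4n(f-1)$. In Lemma~\ref{levi} the $n$ unitary roots lose $3f-2$ each, so $\lambda(b)-d\geq n(f-2)\geq v$.

If $f=1$, then $\chi_\beta\neq1$ for all $\beta$. Apply Lemma~\ref{levi} to this $\chi$, with $I$ consisting of $e_1-e_2,e_3-e_4,\ldots$ and, when $n$ is odd, the simple unitary root. By (c), each of the $\lfloor n/2\rfloor$ factors $SL_2(p^2)$ contributes $4$, a gain of $2$. A factor $SU_3(p)$ contributes at least $3$, since its module $M(\chi)$ has Loewy length at least $3$ and is a proper quotient of an indecomposable projective module. The remaining $2\lfloor n/2\rfloor$ unitary roots lose $1$ each. So $\lambda(b)\geq d$.
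\end{proof}


\section{Proof of the main result}
\label{proofmain}

\begin{theorem}\label{main}
Let $p>7$, and let $B$ be a $p$-block of a finite group, of defect $d$. Then $d<\LL(B)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{reduce} it suffices to prove $d(b)+o(b)\leq\lambda(b)$ for every block $b$ of a $p'$-cover $K$. We use the classification of finite simple groups, and~\cite{gls98} for their properties.

Suppose that $K/Z(K)$ is sporadic, is the Tits group, or has an exceptional Schur multiplier. Then $o(b)=0$ and $d(b)\leq3$. If the defect groups are cyclic we use~(\ref{exp}). Otherwise they contain $C_p\times C_p$, and $\lambda(b)\geq4$ by Theorem~\ref{rank}.

Suppose that $K/Z(K)$ is alternating. Then $o(b)=0$, and the defect groups are isomorphic to Sylow $p$-subgroups of some $S_{pw}$ (see~\cite{ca88} for faithful blocks). They have $p$-rank $w$, so Theorem~\ref{rank} gives
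$$d(b)\leq w+\frac{w}{p-1}\leq2w\Big(1-\frac1p\Big)\leq\lambda(b).$$

The remaining groups are covered by Propositions~\ref{exceptional},~\ref{crossclassical} and~\ref{definingprop}.
\end{proof}


\section{Other primes}
\label{other}

For $p\leq7$ our estimates do not give $d<\LL(B)$ in all cases. They do give the correct order of growth.

\begin{theorem}\label{linear}
There is an absolute constant $c$ such that $d(B)\leq c(\LL(B)-1)$ for every prime $p$ and every $p$-block $B$ of a finite group.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} we may fix $p\leq7$. Let $b$ be a block of a $p'$-cover $K$, with defect group $D\neq1$. The Brauer--Feit bound gives $l(b)\leq|D|^2$, so $o(b)\leq2d(b)$. By Proposition~\ref{reduce} it is therefore enough to bound $d(b)/\lambda(b)$, and we may ignore finitely many groups $K$.

For alternating groups, and for groups of Lie type in characteristic $p$, the defect is at most a constant times the $p$-rank of $D$ (see~\cite[Table 3.3.1]{gls98} for the latter). Theorem~\ref{rank} then applies.

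Now let $K$ be of Lie type in another characteristic, and use the notation of Section~\ref{cross}. If $\bG$ has bounded rank, then $D$ has an abelian subgroup of bounded rank and bounded index, and~(\ref{exp}) applies. The same is true in Case I when $r\leq4$. For odd $p$ the other classical groups are dealt with by Lemma~\ref{classical}, together with the bound $\lambda(b)\geq r$ in Case II.

This leaves $p=2$ and $G$ classical of large rank $n$, with $q$ odd. Suppose first that $b$ has maximal defect, and put $2^a=(q^2-1)_2$. Then $d(b)$ is at most a constant times $na$. There is a power $m\geq n/8$ of $2$ such that $K$ contains a Sylow $2$-subgroup of $GL_m(q)$, embedded through a natural subgroup $SL_{m+1}(q)$ of $G$. So $D$ has an element of order $2^{a-1}m$, and~(\ref{exp}) applies. By the second part of Proposition~\ref{reduce}, the theorem now holds for all $2$-blocks of maximal defect of all finite groups.

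For general $b$ the label $s$ has odd order, so its centralizer is a Levi subgroup of the dual of $\tilde{\bG}$. Let $L\leq\tG$ be dual to it. By~\cite{br03} and~\cite[Theorem 21.14]{ce04}, $\tilde b$ is Morita equivalent to the principal block of $L$. The bimodule comes from the cohomology of a Deligne--Lusztig variety for $\tilde{\bG}$, which is induced from one for $\bG$. So it is graded by the $2$-group $\tG/G_1$, and $Z$ acts in the same way on both sides. It therefore induces a Morita equivalence between a block of $G_1/Z$ covering $b$ and the principal block of $(L\cap G_1)/Z$. As $[G_1:G]$ is odd, these blocks have the same defect and Loewy length as $b$. The case of maximal defect completes the proof.
\end{proof}

For $p=2$ the inequality $d<\LL(B)$, if true, is best possible, as elementary abelian groups show. For odd $p$ our estimates often leave room to spare, and we know of no block with smaller Loewy length, for its defect $d$, than the principal block of $SL_2(p^d)$.

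\begin{question}
If $p$ is odd, does every $p$-block $B$ of defect $d$ satisfy $\LL(B)\geq2d+1$?
\end{question}

By Theorem~\ref{rank} and~(\ref{exp}), the answer is yes when the defect groups are abelian and $p>2d$.


\end{document}
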